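\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}[1]{\mathcal{#1}}
\newcommand{\Mod}{\operatorname{Mod}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Benjamini's square tiling conjecture up to logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the vertices of a triangulated quadrilateral black or white by fair coin
tosses. We prove that the expected number of black clusters joining two opposite
sides is at most $C\log n\,\log\Delta$ times the vertex modulus, where $n$ is the
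number of vertices and $\Delta$ is the maximal degree. In particular, a rectangle
tiled by $n$ squares of arbitrary sizes is very likely to be crossed the short way
once its aspect ratio is a large multiple of $(\log n)^2$. The same bound without
the logarithms would give a conjecture of Benjamini for finite tilings. We do not
remove them.
\end{abstract}

\section{Introduction.}

Tile the rectangle $[0,\lambda]\times[0,1]$, where $\lambda\le1$, by $n\ge2$
squares, in such a way that no point belongs to four of them. The squares may have
arbitrary sizes. Color each square black or white with probability $1/2$,
independently. Then either a chain of black squares joins the left side to the
right side, or a chain of white squares joins the top to the bottom, but not both.

Benjamini \cite[Conjecture~2.2]{Ben} conjectured that for $\lambda=1$ the
probability of a black left--right crossing is bounded below by a universal
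constant. (He also allows infinite tilings, which we do not consider.) By a theorem
of Schramm \cite{Sch}, every triangulated quadrilateral is represented by a possibly
degenerate square tiling, and the shape of the tiled rectangle is given by the
vertex extremal length of Cannon \cite{Can}. The conjecture therefore asks for a
Russo--Seymour--Welsh theory on planar triangulations with no symmetry and no bound
on the degrees.

Peled \cite{Pel} proved the analogous statement when the probability of black is
an absolute constant close to $1$. At probability $1/2$, the closest result is in
the recent preprint \cite{Tri}, where crossing probabilities of triangulated
quadrilaterals are bounded in terms of effective resistance, with constants that
depend on the maximal degree. Resistance and vertex extremal length are comparable
when the degrees are bounded \cite{HS}, but in general they may differ by a factor
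of order $n$. This already happens for a unit square with a row of small squares
along its top and another along its bottom.

We will prove an estimate at probability $1/2$ in which the loss is only
logarithmic. Suppose that each square touches at most $\Delta$ other squares and
vertical sides of the rectangle, so that $\Delta=n+1$ is always allowed. Then
\begin{align}
\P[\text{black top--bottom crossing}]&\le C\lambda\log n\,\log\Delta,
\label{e.tb}\\
\P[\text{black left--right crossing}]&\ge\exp(-C\lambda\log n\,\log\Delta),
\label{e.lr}
\end{align}
where $C$ is an absolute constant. Thus the conclusion of the conjecture holds for
every tiling of a rectangle of width $\lambda=(\log n)^{-2}$, and no sequence of
tilings can make fair percolation anisotropic by a power of $n$. This falls short of
the conjecture itself. For $\lambda=1$ our lower bound is $n^{-C\log\Delta}$ rather
than a constant.

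The proof is combinatorial, and applies to any triangulated quadrilateral. It starts
from the color switching argument of Aizenman, Duplantier and Aharony \cite{ADA},
combined with cube roots of unity as in Smirnov's proof of Cardy's formula
\cite{Smi}; see also \cite{KS}. From these we obtain an orthogonality relation, which
by itself suffices for bounded degrees. We claim no priority for that relation, and
have not compared it with the arguments of \cite{Tri} or with the recent proof of
Cardy's formula for Voronoi percolation \cite{Vor}. Our contribution is the treatment
of vertices of large degree in Section~\ref{s.marked}. There we use Reimer's lemma
\cite{Rei} to change the color of an arm, a device taken from Beffara and Nolin
\cite{BN}.

\section{A cancellation property of fair percolation.}

This section describes the plan of the proof informally. Definitions and proofs
begin in Section~\ref{s.setup}.

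The black side of a percolation interface is a closed walk. Cutting it at its
repeated vertices gives a family of simple cycles, which we call \emph{rims}. Each
edge of a rim is the base of a triangle with a white apex. Two such triangles belong
to the same rim precisely when they are joined by three disjoint arms, two black and
one white. By color switching, it does not matter which of the three arms is the
white one. Now give each triangle a complex weight which is multiplied by a cube root
of unity when the white apex moves to the next vertex, and let $z(R)$ be the sum of
the weights along the rim $R$. When $\E\sum_R|z(R)|^2$ is expanded, all terms
involving two different triangles cancel.

The weights can be chosen so that $\Im z(R)$ records the vertical distance traveled
by $R$ through the squares of the tiling. Every crossing cluster then contributes a
definite amount to $\sum_R|z(R)|^2$. The difficulty is in the diagonal terms. A
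square of side $r$ gives weight of order $r$ to each of the triangles around it, and
so it costs $r^2$ times its degree, while its area is only $r^2$.

We therefore treat separately each set $S$ of squares of comparable size. A rim that
visits only one member of $S$ contributes equally to the two sides of the identity,
and may be discarded. To count the other rims, we first split $S$ into a bounded
number of parts, so that two squares which are likely to be joined by many clusters
are in different parts. Euler's formula then leaves only $O(|S|)$ contacts between a
part and the clusters that connect its members. Each contact costs $O(\log\Delta)$ on
average, however the squares outside $S$ are arranged. The factor $\log n$ appears
when the different sizes are added together.

\section{Setup and main results.}\label{s.setup}

\subsection{Notation and basic properties of rims.}

Throughout, $G$ is a finite simple triangulation of the sphere with at least four
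vertices, and its vertices are colored black or white by independent fair coins.
Paths and cycles are simple, a path may consist of one vertex, and ``disjoint'' means
vertex disjoint. The letter $C$ denotes absolute constants, which may change from
line to line. The neighbors of a vertex $v$ form a cycle, the \emph{link} of $v$. We
use two standard facts about planar triangulations.
\begin{itemize}
\item[(P1)] A set of vertices that separates two other vertices $u,u'$ in $G$
contains a cycle which has $u$ and $u'$ on different sides.
\item[(P2)] If $a,b,c,d$ are distinct vertices in this cyclic order on the link of
$v$, then in $G\setminus\{v\}$ every path from $a$ to $c$ meets every path from $b$
to $d$.
\end{itemize}

For events $\ev D$ and $\ev F$, let $\ev D\circ\ev F$ be the event that there are two
disjoint sets of vertices whose colors guarantee $\ev D$ and $\ev F$, respectively.
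Let $\overline{\ev F}$ be the image of $\ev F$ under the exchange of black and white.
Reimer \cite{Rei} proved that for arbitrary events,
\begin{align}
\P[\ev D\circ\ev F]&\le\P[\ev D\cap\overline{\ev F}],\label{e.reimer}\\
\P[\ev D\circ\ev F]&\le\P[\ev D]\,\P[\ev F].\label{e.bkr}
\end{align}

We call the faces of $G$ \emph{triangles}. A \emph{flag} is a pair $(t,u)$, where $t$
is a triangle and $u$, the \emph{apex}, is a vertex of $t$. The \emph{base} of the
flag is the edge of $t$ opposite to $u$, directed so that $t$ is on its left. The
flag is \emph{active} if its apex is white and both ends of its base are black. A
triangle carries at most one active flag.

By a \emph{block} we mean a maximal $2$-connected subgraph, or a bridge, of the graph
spanned by the black vertices. Every edge or cycle of that graph lies in exactly one
block, and two blocks share at most one vertex. Each face of a block is bounded by a
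cycle, except that the single face of a bridge is bounded by a closed walk of length
two (see, e.g., \cite{Die}). Declare two active flags equivalent if their bases lie
in the same block and their triangles lie in the same face of that block. The
equivalence classes are the \emph{rims}.

\begin{lemma}\label{l.rim}
\textup{(a)} Let $\Phi$ be a face of a block which contains a white vertex, and
direct its boundary so that $\Phi$ is on the left. The flags based on the edges of
this walk form a rim, and any two of their apexes are joined by a white path. Every
rim arises in this way.

\textup{(b)} Two active flags on different triangles $t,t'$ belong to the same rim if
and only if there are three disjoint monochromatic paths joining the vertices of $t$
to the vertices of $t'$.
\end{lemma}

\begin{proof}
(a) Let $H$ be the block, and let $(t,u)$ be a flag based on the boundary of $\Phi$.
If $u$ were black, then $\partial t$ would be a black cycle sharing an edge with $H$.
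It would then lie in $H$, and we would have $\Phi=t$, which is impossible. So all
these flags are active, and they form an equivalence class. Conversely, the face that
contains the triangle of an active flag also contains its white apex.

Let $u,u'$ be the apexes belonging to two consecutive edges $xy$ and $yx'$ of the
walk, and suppose that no white path joins them. By (P1), they are on different sides
of a black cycle $\Gamma$. Since $u,u'\in\Phi$, this cycle is not contained in $H$,
so it meets $H$ in at most one vertex. That vertex must be $y$, which is adjacent to
both $u$ and $u'$. But $u$ is adjacent to $x$, $u'$ is adjacent to $x'$, and $x$ is
connected to $x'$ in $H\setminus\{y\}$. This is a contradiction.

(b) If the flags are in the same rim, deleting their bases from the boundary walk
leaves two disjoint black paths, and (a) supplies the white path. Conversely, suppose
that the three paths exist. Either the two bases have the same ends, or they form a
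cycle with the two black paths. In both cases they lie in one block. The white path
joins the apexes without meeting this block, so $t$ and $t'$ lie in the same face.
\end{proof}

We refer to the walk in (a) as the \emph{walk of the rim}.

\subsection{The crossing bound: statement.}

A \emph{quad} is a finite simple triangulation $Q$ of a closed disk whose boundary
cycle consists, in order, of a path $A$, a vertex $w$, a path $B$ and a vertex $w'$,
where $w$ and $w'$ are not adjacent. Let $V$ be the set of vertices other than
$w,w'$. Write $n=|V|$, and let $\Delta$ be the largest degree of a vertex in $V$. A
\emph{crossing} is a path in $V$ from $A$ to $B$.

A function $m\colon V\to[0,\infty)$ is \emph{admissible} if
$\sum_{v\in\gamma}m(v)\ge1$ for every crossing $\gamma$. The \emph{vertex modulus}
$\Mod(Q)$ is the infimum of $\sum_vm(v)^2$ over admissible $m$. It is the reciprocal
of the vertex extremal length. We will also use the quantity
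\[
\|m\|_{2,1}:=\sum_{k\in\Z}2^k\,
\bigl|\{v\in V\colon 2^{k-1}<m(v)\le2^k\}\bigr|^{1/2},
\]
which is equivalent to the norm of the Lorentz space $\ell^{2,1}$.

Color $V$ by fair coins, and let $N$ be the number of connected components of the
black part of $V$ that meet both $A$ and $B$.

\begin{theorem}\label{t.main}
For every quad and every admissible $m$,
\begin{equation}\label{e.lorentz}
\E[N]\le C\log\Delta\,\|m\|_{2,1}^2 .
\end{equation}
Consequently,
\begin{equation}\label{e.main}
\E[N]\le C\log n\,\log\Delta\,\Mod(Q).
\end{equation}
Moreover, with probability at least $2^{-4\E[N]}$ there is a path from $w$ to $w'$
whose interior vertices are all black.
\end{theorem}

\begin{corollary}\label{c.tiling}
The bounds \eqref{e.tb} and \eqref{e.lr} hold. If the side lengths of the squares lie
in a union of $k$ intervals of the form $(2^{j-1},2^j]$, then $\log n$ may be
replaced by $k$ in both.
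\end{corollary}

\section{The contributions of different triangles are orthogonal.}

Let $\tau=e^{2\pi i/3}$, and fix a real function $\varphi$ on the flags of $G$. If
$u,x,y$ are the vertices of $t$ in counterclockwise order, set
\[
z(t,u):=\varphi(t,u)+\tau\varphi(t,x)+\tau^2\varphi(t,y).
\]
Then
\begin{equation}\label{e.rotate}
z(t,x)=\tau^{-1}z(t,u).
\end{equation}
For a rim $R$, let $z(R)$ be the sum of $z$ over the flags of $R$. For a vertex $v$
on the walk of $R$, let $t_v^-$ and $t_v^+$ be the triangles to the left of the edges
by which the walk enters and leaves $v$. Since
$\Im z(t,u)=\frac{\sqrt3}2(\varphi(t,x)-\varphi(t,y))$, we have
\begin{equation}\label{e.jump}
\Im z(R)=\tfrac{\sqrt3}{2}\,J_\varphi(R),\qquad\text{where}\quad
J_\varphi(R):=\sum_v\bigl(\varphi(t_v^+,v)-\varphi(t_v^-,v)\bigr).
\end{equation}

Fix two different triangles $t,t'$, with vertices $u_0,u_1,u_2$ and $u_0',u_1',u_2'$
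in counterclockwise order and indices taken modulo $3$. The triangles may share a
vertex or an edge. Let $p(k,l)$ be the probability that $(t,u_k)$ and $(t',u_l')$ are
active and belong to the same rim.

\begin{proposition}\label{p.orth}
We have $\sum_{k,l}p(k,l)\,z(t,u_k)\,\overline{z(t',u_l')}=0$.
\end{proposition}

This is a consequence of the following form of color switching.

\begin{lemma}\label{l.switch}
For all $k$ and $l$, we have $p(k,l)=p(k+1,l-1)$.
\end{lemma}

\begin{proof}
By relabeling, we may take $k=l=0$. Suppose that $P_0,P_1,P_2$ are disjoint paths
from $u_0,u_1,u_2$ to the vertices of $t'$, and that $P_0$ ends at $u_0'$. Extend
them to the centers of $t$ and $t'$. The result is a theta graph on the sphere, whose
branches have opposite cyclic orders at its two branch points. Hence $P_j$ ends at
$u'_{-j}$.

Let $\ev A(c)$ be the event that there are such paths with $P_0$ white, $P_1$ black
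and $P_2$ of color $c$. Lemma~\ref{l.rim} gives $p(0,0)=\P[\ev A(\text{black})]$.
After exchanging the two colors, it also gives $p(1,-1)=\P[\ev A(\text{white})]$.

When $u_0$ is white and $u_1$ is black, follow the interface that leaves $t$ across
$u_0u_1$. That is, keep crossing edges whose ends have different colors, without
backtracking, and stop upon entering $t$ or $t'$. Let $D$ be the set of ends of the
edges crossed. The exploration examines only the colors in $D$. We claim that
$\ev A(c)$ holds if and only if
\begin{itemize}
\item[(i)] the interface enters $t'$ across $u_0'u_{-1}'$, with $u_0'$ white, and
\item[(ii)] a path of color $c$ joins $u_2$ to $u'_{-2}$ without meeting $D$.
\end{itemize}
These conditions are sufficient, because the white vertices of $D$ form a connected
set, and so do the black ones. Suppose conversely that $\ev A(c)$ holds. The interface
starts in the face of the theta graph between $P_0$ and $P_1$, and it cannot cross
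either path. The only edges of $t$ and $t'$ in that face are $u_0u_1$ and
$u_0'u_{-1}'$, and the interface never crosses an edge in both directions. This gives
(i). Also, $D$ is contained in the closure of the face, which is disjoint from $P_2$.
This gives (ii).

Given the exploration, the colors outside $D$ are still fair and independent. So
$\P[\ev A(c)]$ does not depend on $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.orth}]
Replace $(k,l)$ by $(k+1,l-1)$ in the sum. By Lemma~\ref{l.switch} and
\eqref{e.rotate}, this multiplies every term by $\tau^{-2}$. It also permutes the
terms, so the sum is zero.
\end{proof}

\section{Rims that visit several marked vertices.}\label{s.marked}

For a rim $R$ and a vertex $v$, let $T_v(R)$ be the number of flags of $R$ whose
triangle contains $v$. If $v$ is black, then $T_v(R)$ is $2$ when $v$ is on the walk
of $R$, and $0$ otherwise. If $v$ is white, then $T_v(R)$ counts the flags of $R$
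with apex $v$, and may be large. We say that $R$ is \emph{shared} by a set $S$ of
vertices if $T_v(R)>0$ for at least two $v\in S$. A set of vertices is
\emph{independent} if no two of them are adjacent.

\begin{proposition}\label{p.marked}
Let $S$ be a set of vertices of $G$ whose degrees are at most $d$. Then $S$ has a
partition into at most $19$ independent sets with the following property. If $S'$ is
one of the parts, $|\varphi|\le1$, and $\varphi(t,u)=0$ whenever $u\notin S'$, then
\[
\E\Bigl[\sum_{R\text{ shared by }S'}|z(R)|^2\Bigr]\le C\,|S|\log d .
\]
\end{proposition}

Proposition~\ref{p.orth} will reduce the left side to the sum of the squares of the
numbers $T_v(R)$. We estimate that sum by comparing it with a count of clusters, to
which Euler's formula applies.

\subsection{Long clusters.}

An \emph{$S$-cluster} is a maximal connected monochromatic set of vertices in
$G\setminus S$. It \emph{touches} a vertex $v\in S$ if it contains a neighbor of $v$,
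and it is \emph{long} if it touches at least two vertices of $S$. Let $L_v(S)$ be the
number of long $S$-clusters, of either color, that touch $v$.

\begin{lemma}\label{l.split}
Every set $S$ of vertices has a partition into at most $19$ independent sets, such
that each part $S'$ satisfies $\sum_{v\in S'}\E[L_v(S')]\le90\,|S|$.
\end{lemma}

\begin{proof}
Suppose that $h$ of the $S$-clusters touch three or more vertices of $S$, and that
they have $e$ contacts with $S$ in all, a contact being a pair consisting of a cluster
and a vertex that it touches. The contacts are the edges of a simple bipartite graph
which is a minor of $G$, and hence planar. Thus $3h\le e\le2(|S|+h)$, which gives
\begin{equation}\label{e.euler}
h\le2|S|,\qquad e\le6|S|.
\end{equation}

For distinct $v,v'\in S$, let $\beta(v,v')$ be the number of black $S$-clusters that
touch $v$ and $v'$ and no other vertex of $S$. Put $q(v,v'):=\P[\beta(v,v')\ge1]$. In
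every coloring, the pairs with $\beta\ge1$ are the edges of a minor of $G$. Taking
expectations, we get
\begin{equation}\label{e.qsum}
\sum_{\{v,v'\}\subset U}q(v,v')\le3|U|\qquad\text{for every }U\subset S.
\end{equation}
Call $v$ and $v'$ \emph{close} if they are adjacent or if $q(v,v')>1/2$. Any
$U\subset S$ contains at most $9|U|$ close pairs. So if $U$ is nonempty, one of its
vertices is close to at most $18$ others. By induction, $S$ can be partitioned into
at most $19$ sets, none of which contains a close pair.

Next we bound $\E[\beta(v,v')]$ for a pair that is not close. For each cluster $K$
counted by $\beta(v,v')$, let $\widehat K$ consist of $K$ and its neighbors outside
$S$. These neighbors are white, and the colors in $\widehat K$ guarantee that
$\beta(v,v')\ge1$. The set $\widehat K$ meets $\widehat{K'}$ for at most two of the
other counted clusters $K'$. Indeed, three such clusters on one side, and
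$\widehat K,v,v'$ on the other, would form a $K_{3,3}$ minor. Therefore, if
$\beta(v,v')\ge3j-2$, then $j$ of the sets $\widehat K$ are pairwise disjoint. By
\eqref{e.bkr}, this has probability at most $q(v,v')^j$. Since $q(v,v')\le1/2$,
\begin{equation}\label{e.beta}
\E[\beta(v,v')]\le3\sum_{j\ge1}q(v,v')^j\le6\,q(v,v').
\end{equation}

Now let $S'$ be one of the parts, and consider the black $S'$-clusters that touch
exactly two vertices of $S'$. At most $|S|$ of them contain a vertex of $S$. The
others are $S$-clusters. By \eqref{e.euler}, at most $2|S|$ of those touch a third
vertex of $S$, and the remaining ones are counted by $\beta(v,v')$ for some
$v,v'\in S'$. By \eqref{e.qsum} and \eqref{e.beta}, the expected total is at most
$21|S|$. The same holds for white clusters, and each of these clusters has two
contacts with $S'$. Finally, \eqref{e.euler} applied to $S'$ shows that the other
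long $S'$-clusters have at most $6|S|$ contacts. Altogether we get
$4\cdot21|S|+6|S|=90|S|$.
\end{proof}

\subsection{A second moment estimate.}

\begin{lemma}\label{l.second}
Let $S$ be independent, and let $v\in S$ have degree $d$. Then
\[
\E\Bigl[\sum_{R\text{ shared by }S}T_v(R)^2\Bigr]\le C\log d\;\E[L_v(S)].
\]
\end{lemma}

\begin{proof}
Write $L=L_v(S)$, and identify the link of $v$ with $\Z/d\Z$. Let $Z$ be the set of
vertices adjacent to some vertex of $S\setminus\{v\}$. Neither $Z$ nor the link meets
$S$. An \emph{arm} from a link vertex $a$ is a monochromatic path in $G\setminus S$
from $a$ to $Z$. We call $a$ \emph{long} if it has an arm, which is the same as
saying that its $S$-cluster is long. We will use two observations.
\begin{itemize}
\item[(O1)] Suppose that a black path in $G\setminus\{v\}$ joins link vertices $a$
and $b$ and contains two different vertices of $Z$. Then $a$ and $b$ have disjoint
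black arms.
\item[(O2)] List any set of long vertices in cyclic order. Then at most $2L$ of them
are followed by a vertex of a different $S$-cluster.
\end{itemize}
For (O1), follow the path from each end until it first meets $Z$. It cannot enter $S$
before doing so. For (O2), note that by (P2) the clusters induce a noncrossing
partition of the list into at most $L$ classes. Some class consists of consecutive
entries. Removing it lowers the number of changes by at most two, and we conclude by
induction.

\smallskip
\emph{Step 1.} Let $X$ be the number of pairs $(a,b)$ of different long black
vertices such that $b$ is the first long black vertex after $a$, and $a$ and $b$ have
disjoint arms. We claim that
\begin{equation}\label{e.X}
\E[X]\le8(1+\log_2d)\,\E[L].
\end{equation}
Fix a power of two $\ell<d$, and consider the pairs for which $b$ is at least $\ell$
and fewer than $2\ell$ steps after $a$. Divide the link into intervals $I$ of $\ell$
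vertices each, except that the last may be shorter. Let $I^+$ consist of $I$ and the
next $2\ell$ vertices. Each link vertex belongs to at most four of the sets $I^+$.

An interval $I$ contains the first member $a$ of at most one of our pairs, since $a$
has to be the last long black vertex of $I$. If it contains one, then there are two
disjoint black arms from $I^+$. By \eqref{e.reimer}, this is no more likely than the
existence of both a black arm and a white arm from $I^+$. In the latter case, $I^+$
contains a long vertex such that the next long vertex has the opposite color. By
(O2), the whole link has at most $2L$ such vertices. So the expected number of our
pairs is at most $8\E[L]$, and summing over $\ell$ gives \eqref{e.X}.

\smallskip
\emph{Step 2.} For link vertices $a$ and $b\notin\{a,a+1\}$, let $\ev D(a,b)$ be the
event that some black path in $G\setminus\{v\}$ joins $a$ to $b$ and contains two
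different vertices of $Z$. Let $\ev F(a,b)$ be the event that some black path in
$G\setminus\{v\}$ joins $a+1$ to $b-1$. Let $Y$ be the number of pairs $(a,b)$ for
which $\ev D(a,b)\cap\overline{\ev F(a,b)}$ holds. We claim that in every coloring,
\begin{equation}\label{e.Y}
Y\le X+2L.
\end{equation}
First, each $a$ is the first member of at most one such pair. For suppose that
$(a,b)$ and $(a,b')$ are both counted, and that $b$ comes before $b'$ as we go around
from $a$. As $b$ is black and $b'-1$ is white, the vertices $a,a+1,b,b'-1$ are
distinct and in cyclic order. The black path from $a$ to $b$ and the white path from
$a+1$ to $b'-1$ then contradict (P2).

Now let $(a,b)$ be counted by $Y$. By (O1), the vertices $a$ and $b$ have disjoint
black arms. Let $a'$ be the first long black vertex after $a$. If $a'=b$, then the
pair is counted by $X$. Otherwise, $a'$ lies strictly between $a+1$ and $b-1$, and the
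white path between those two vertices shows that $a$ and $a'$ are in different
clusters. By (O2), there are at most $2L$ such $a$. This proves \eqref{e.Y}.

\smallskip
\emph{Step 3.} Let $R$ be a rim with $T_v(R)>0$ and $T_{v'}(R)>0$, where
$v'\in S\setminus\{v\}$. If $v'$ is white, then it is the apex of a flag of $R$, and
both ends of the base are in $Z$. If $v'$ is black, then it lies on the walk of $R$,
and its neighbors along the walk are in $Z$.

Suppose first that $v$ is black, so that $T_v(R)=2$. No triangle contains both $v$ and
$v'$, so $R$ has more than two flags and its walk is a cycle. Name the neighbors of
$v$ on this cycle $a$ and $b$, in such a way that the two flags at $v$ have apexes
$a+1$ and $b-1$. By Lemma~\ref{l.rim}, these apexes are joined by a white path.
Deleting $v$ from the cycle leaves a black path from $a$ to $b$ which contains two
vertices of $Z$. Thus $(a,b)$ is counted by $Y$, and it determines $R$. Hence the sum
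in the lemma is at most $4Y$ when $v$ is black.

Suppose now that $v$ is white. Then the $T_v(R)$ flags with apex $v$ are based on
edges of the link, and the two ends of each of these edges have disjoint black arms.
If the walk of $R$ is a cycle, this follows from (O1), applied to the cycle with that
edge deleted. If the walk has length two, then $v'$ is the apex of the other flag, and
both ends are in $Z$. Each edge of the link is the base of only one flag with apex
$v$, so the sum of $T_v(R)$ over the shared rims is at most $X$.

Still assuming that $v$ is white, consider two different flags of $R$ with apex $v$.
The walk of $R$ is then a cycle, and deleting the two bases leaves two disjoint black
paths. One of these contains two different vertices of $Z$: it contains either the
base of a flag with apex $v'$, or the vertex $v'$ and both of its neighbors on the
cycle. By (P2), its ends can be named $a$ and $b$ so that the deleted edges are
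$\{a,a+1\}$ and $\{b-1,b\}$, and the other path joins $a+1$ to $b-1$. Thus
$\ev D(a,b)\circ\ev F(a,b)$ holds, and $(a,b)$ determines the two flags. By
\eqref{e.reimer},
\[
\E\Bigl[\mathbf 1_{\{v\text{ white}\}}
\sum_{R\text{ shared by }S}\binom{T_v(R)}2\Bigr]
\le\sum_{a,b}\P[\ev D(a,b)\circ\ev F(a,b)]\le\E[Y].
\]
Since $T^2=T+2\binom T2$, the two cases together bound the expectation in the lemma by
$\E[X]+6\E[Y]$. The lemma follows from \eqref{e.X} and \eqref{e.Y}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.marked}]
Take the partition given by Lemma~\ref{l.split}, and let $S'$ be a part. Each triangle
contains at most one vertex of $S'$. Hence $|z|\le1$ on every flag, and
$z(R)=\sum_{v\in S'}z_v(R)$, where $z_v(R)$ is the sum of $z$ over the flags of $R$
whose triangle contains $v$. In particular, $|z_v(R)|\le T_v(R)$.

Let $v,v'\in S'$ be distinct. Summing Proposition~\ref{p.orth} over the triangles
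$t\ni v$ and $t'\ni v'$ gives
\[
\E\Bigl[\sum_Rz_v(R)\,\overline{z_{v'}(R)}\Bigr]=0.
\]
Only rims shared by $S'$ contribute to this sum, so it may be restricted to them.
Therefore,
\[
\E\Bigl[\sum_{R\text{ shared by }S'}|z(R)|^2\Bigr]
=\sum_{v\in S'}\E\Bigl[\sum_{R\text{ shared by }S'}|z_v(R)|^2\Bigr]
\le C\log d\sum_{v\in S'}\E[L_v(S')],
\]
by Lemma~\ref{l.second}. The last sum is at most $90|S|$.
\end{proof}

\section{From rims to crossings.}

Let $Q$ be a quad. Form $G$ by joining a new vertex $\rho$ to every vertex on the
boundary of $Q$, and color $w,w',\rho$ by three more fair coins. By (P1) and (P2), a
subset of $V$ separates $w$ from $w'$ in $Q$ if and only if it contains a crossing.

\subsection{Counting the crossing clusters.}

\begin{proposition}\label{p.count}
The bound \eqref{e.lorentz} holds for every admissible $m$.
\end{proposition}

\begin{proof}
We first assign a height to each triangle. For $v\in V$, let $h(v)$ be the least total
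$m$-weight of a path in $V$ from $A$ to $v$, not counting the weight of $v$ itself,
and set
\[
\Lambda(v):=\bigl[\min\{h(v),1\},\ \min\{h(v)+m(v),1\}\bigr].
\]
For adjacent $v,v'\in V$ we have $h(v')\le h(v)+m(v)$, and likewise with $v$ and $v'$
exchanged. So $\Lambda(v)$ and $\Lambda(v')$ intersect. Moreover, $0\in\Lambda(v)$
for $v\in A$, and by admissibility $1\in\Lambda(v)$ for $v\in B$. Pairwise
intersecting intervals have a common point. We may therefore choose, for each triangle
$t$ of $G$, a number $f(t)$ that lies in $\Lambda(v)$ for all vertices $v\in V$ of
$t$. We take $f(t)=0$ when $t$ contains $\rho$ and a vertex of $A$, and $f(t)=1$ when
$t$ contains $\rho$ and a vertex of $B$. Define
\[
\varphi(t,v):=f(t)-\min\Lambda(v)\in[0,m(v)]\qquad\text{for }v\in V,
\]
and $\varphi(t,v):=0$ for $v\in\{w,w',\rho\}$.

Let $\ev G$ be the event that $\rho$ is black and $w,w'$ are white. It has probability
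$1/8$ and is independent of $N$. Assume $\ev G$, and let $K$ be one of the $N$ black
components of $V$ that meet both $A$ and $B$. Since $K$ is connected, the edges from
$\rho$ to $K$ lie in a single block, and this block is contained in $K\cup\{\rho\}$.
Let $a\in A$ and $b\in B$ be the first vertices of $K$ met when we follow the boundary
of $Q$ from $w$ in the two directions. The edges $\rho a$ and $\rho b$ are consecutive
in the block, and the face between them contains $w$. By Lemma~\ref{l.rim}, this face
defines a rim $R_K$. Its walk consists of $\rho$ and a path in $K$ between $a$ and $b$.

The differences $f(t_v^+)-f(t_v^-)$ sum to zero around this walk, and the difference
at $\rho$ is $\pm1$. Hence $|J_\varphi(R_K)|=1$. For real functions $\psi$ on flags,
define a seminorm by
\[
\|\psi\|^2:=\E\Bigl[\mathbf 1_{\ev G}\sum_KJ_\psi(R_K)^2\Bigr].
\]
We have shown that
\begin{equation}\label{e.norm}
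\|\varphi\|^2=\E[N]/8.
\end{equation}

Let $S_k:=\{v\in V\colon2^{k-1}<m(v)\le2^k\}$. Apply Proposition~\ref{p.marked} to
$S_k$ with $d=\Delta+1$, let $S'$ be one of the parts, and put
$\psi(t,v):=\varphi(t,v)\mathbf 1_{\{v\in S'\}}$. By that proposition and
\eqref{e.jump}, the rims $R_K$ that are shared by $S'$ contribute at most
$C4^k|S_k|\log\Delta$ to $\|\psi\|^2$. If $R_K$ is not shared by $S'$, then its walk
contains at most one vertex of $S'$. In that case $|J_\psi(R_K)|\le2^k$, and
$J_\psi(R_K)=0$ unless $K$ meets $S'$. The components $K$ are disjoint, so these rims
contribute at most $4^k|S'|$. Thus
\[
\|\psi\|\le C\,2^k\,(|S_k|\log\Delta)^{1/2}.
\]
The function $\varphi$ is the sum of these functions $\psi$, with at most $19$ of them
for each $k$. The triangle inequality and \eqref{e.norm} now give \eqref{e.lorentz}.
\end{proof}

\subsection{The transverse crossing and conclusion.}

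To pass from a bound on $\E[N]$ to a path between $w$ and $w'$, we use the familiar
fact that successive extremal crossings have independent colors (compare \cite{ADA}).
We include the proof for a general quad.

\begin{lemma}\label{l.dual}
The probability that there is no white crossing is at least $2^{-4\E[N]}$.
\end{lemma}

\begin{proof}
For a crossing $\gamma$, let $W(\gamma)$ be the component of $w'$ in
$Q\setminus\gamma$. It does not contain $w$. We claim that two disjoint crossings can
be named $\gamma$ and $\gamma'$ so that
\begin{equation}\label{e.order}
\gamma'\cup W(\gamma')\subset W(\gamma).
\end{equation}
Take a path from $w'$ to $w$, and let $\gamma'$ be the crossing that it meets first.
Then $\gamma'\subset W(\gamma)$. If $\gamma$ met $W(\gamma')$, it would be contained in
$W(\gamma')$. Following the path from $w$ to its first vertex in $\gamma\cup\gamma'$,
we would then find that $w\in W(\gamma)\cup W(\gamma')$. So $\gamma$ avoids
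$W(\gamma')$, and \eqref{e.order} follows.

If $\gamma$ and $\gamma'$ are monochromatic crossings of the same color, then the
outer vertex boundary of $W(\gamma)\cup W(\gamma')$ lies in $\gamma\cup\gamma'$ and
separates $w$ from $w'$. It therefore contains a crossing $\gamma''$ of that color,
and $W(\gamma'')\supset W(\gamma)\cup W(\gamma')$. Crossings of different colors are
disjoint, so \eqref{e.order} applies to them. Consequently, if a set of vertices
contains monochromatic crossings, then among their sets $W(\gamma)$ there is a largest
one, and the crossings that attain it all have the same color.

Put $W_0:=V\cup\{w'\}$. As long as $W_{j-1}$ contains a monochromatic crossing, let
$W_j=W(\gamma_j)$ be this largest set, and let $c_j$ be the color of $\gamma_j$. By
\eqref{e.order}, the sets $W_j$ strictly decrease, and the procedure stops after some
number $M$ of steps. Given $W_{j-1}$, the outcome $(W_j,c_j)$ is determined by the
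colors in $W_{j-1}\setminus W_j$, because every crossing $\gamma\subset W_{j-1}$ with
$W(\gamma)\supset W_j$ lies in that set. Reversing those colors changes $c_j$ and
nothing else in the sequence $(W_i,c_i)_{i\le M}$. Hence, given $M$, the colors
$c_1,\dots,c_M$ are fair and independent.

If $i<j<l$, then $\gamma_j$ separates $\gamma_i$ from $\gamma_l$. So $N$ is at least
the number of runs of black in $c_1,\dots,c_M$, which gives $\E[N]\ge\E[M]/4$. Next,
suppose that $\gamma$ is a white crossing, and take the largest $j$ with
$\gamma\subset W_{j-1}$. Then $j\le M$. If $c_j$ were black, then \eqref{e.order} and
the maximality of $W_j$ would give $\gamma\subset W_j$. So there is no white crossing
when all the $c_j$ are black. This has probability
$\E[2^{-M}]\ge2^{-\E[M]}\ge2^{-4\E[N]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Proposition~\ref{p.count} gives \eqref{e.lorentz}. With $S_k$ as in its proof,
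\begin{equation}\label{e.dyadic}
\sum_k4^k|S_k|\le4\sum_vm(v)^2.
\end{equation}
Let $k_0$ be the largest $k$ for which $S_k$ is nonempty. The terms of $\|m\|_{2,1}$
with $k\le k_0-\log_2n$ sum to at most $2^{k_0+1}\le4\max m$. Applying the
Cauchy--Schwarz inequality and \eqref{e.dyadic} to the other terms, we obtain
$\|m\|_{2,1}^2\le C\log n\sum_vm(v)^2$. This proves \eqref{e.main}. Finally, if there
is no white crossing, then the white vertices of $V$ do not separate $w$ from $w'$. So
the last assertion follows from Lemma~\ref{l.dual}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.tiling}]
Let $V$ be the set of squares, let $w$ and $w'$ be the left and right sides of the
rectangle, and join two of these when they intersect. Let $A$ and $B$ consist of the
squares along the top and the bottom. They are disjoint, since $\lambda\le1$ and
$n\ge2$. No point belongs to four squares, so the resulting graph is a quad. The side
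length $m(v)$ of the square $v$ is admissible, and $\sum_vm(v)^2=\lambda$. A black
top--bottom crossing exists if and only if $N\ge1$, so Theorem~\ref{t.main} gives
\eqref{e.tb} and \eqref{e.lr}. If only $k$ of the sets $S_j$ are nonempty, then
\eqref{e.dyadic} gives $\|m\|_{2,1}^2\le4k\lambda$, and we use \eqref{e.lorentz}
instead of \eqref{e.main}.
\end{proof}

\begin{remark}
Applying Proposition~\ref{p.orth} to the whole function $\varphi$ in \eqref{e.norm},
and keeping all the rims, gives $\E[N]\le C\sum_v\deg(v)\,m(v)^2$. With
Lemma~\ref{l.dual}, this recovers the bounded degree case. Thus
\[
\E[N]\le C\min\{\Delta,\ \log n\,\log\Delta\}\,\Mod(Q).
\]
By Lemma~\ref{l.dual}, Benjamini's conjecture for finite tilings would follow if the
minimum could be replaced by a constant. Each logarithm is lost at a single place:
$\log\Delta$ in the sum over $\ell$ that proves \eqref{e.X}, and $\log n$ in the sum
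over the sizes $2^k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADA}
M.~Aizenman, B.~Duplantier and A.~Aharony.
Path-crossing exponents and the external perimeter in 2D percolation.
\emph{Phys. Rev. Lett.} \textbf{83} (1999), 1359--1362.

\bibitem{BN}
V.~Beffara and P.~Nolin.
On monochromatic arm exponents for 2D critical percolation.
\emph{Ann. Probab.} \textbf{39} (2011), 1286--1304.

\bibitem{Ben}
I.~Benjamini.
Percolation and coarse conformal uniformization.
arXiv:1510.05196 (2015).

\bibitem{Can}
J.~W. Cannon.
The combinatorial Riemann mapping theorem.
\emph{Acta Math.} \textbf{173} (1994), 155--234.

\bibitem{Die}
R.~Diestel.
\emph{Graph Theory}, 5th ed. Springer, Berlin, 2017.

\bibitem{HS}
Z.-X. He and O.~Schramm.
Hyperbolic and parabolic packings.
\emph{Discrete Comput. Geom.} \textbf{14} (1995), 123--149.

\bibitem{KS}
M.~Khristoforov and S.~Smirnov.
Percolation and $O(1)$ loop model.
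arXiv:2111.15612 (2021).

\bibitem{Vor}
OpenAI.
Cardy's formula for critical Poisson--Voronoi percolation.
Preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Pel}
R.~Peled.
On the site percolation threshold of circle packings and planar graphs.
arXiv:2001.10855 (2020).

\bibitem{Rei}
D.~Reimer.
Proof of the van den Berg--Kesten conjecture.
\emph{Combin. Probab. Comput.} \textbf{9} (2000), 27--32.

\bibitem{Sch}
O.~Schramm.
Square tilings with prescribed combinatorics.
\emph{Israel J. Math.} \textbf{84} (1993), 97--118.

\bibitem{Tri}
Site percolation, random walk and isoperimetric dimension on planar triangulations.
Preprint, arXiv:2612.22187 (2026).

\bibitem{Smi}
S.~Smirnov.
Critical percolation in the plane: conformal invariance, Cardy's formula, scaling
limits.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{333} (2001), 239--244.

\end{thebibliography}

\end{document}
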